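\documentclass{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\RA}{\mathsf{RA}}
\newcommand{\RRA}{\mathsf{RRA}}
\newcommand{\CA}{\mathsf{CA}}
\newcommand{\RCA}{\mathsf{RCA}}
\newcommand{\SRa}{\mathbf{S}\mathsf{Ra}}
\newcommand{\SNr}{\mathbf{S}\mathsf{Nr}}
\newcommand{\Cm}{\operatorname{Cm}}
\newcommand{\Clop}{\operatorname{Clop}}
\newcommand{\Str}{\operatorname{Str}}
\newcommand{\tp}{\operatorname{tp}}
\newcommand{\cv}{^{\smile}}
\newcommand{\cp}{\mathbin{;}}
\newcommand{\cyl}{\mathsf{c}}
\newcommand{\dg}{\mathsf{d}}
\newcommand{\sbs}{\mathsf{s}}
\newcommand{\val}[1]{[\![#1]\!]}

\begin{document}

\title[Relation algebras of dimension five]{Completions and Canonical Axiomatisations of Relation Algebras of Dimension Five}
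\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that Maddux's variety $\RA_5$ of relation algebras of dimension five is not closed under completions, and that neither is $\SRa\CA_5$. This settles the case left open by Hirsch and Hodkinson, who treated dimensions six and above. More generally, no variety between the representable relation algebras and $\RA_5$ is closed under completions, has an elementary class of frames, or has a first-order axiomatisation with only finitely many non-canonical sentences. The bound five is optimal. The proof starts from graphs on Stone spaces and converts them into relation algebras in which five points suffice to detect a loop in a graph. We transfer the results on completions and on canonical axioms to all varieties between $\RCA_\alpha$ and $\SNr_\alpha\CA_{\alpha+2}$, for every finite or infinite dimension $\alpha\geq 3$.
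\end{abstract}

\maketitle

\section{Introduction}

This paper concerns two preservation problems for the varieties which approximate the class $\RRA$ of representable relation algebras. Maddux \cite{Mad83} introduced the varieties $\RA_n$ of relation algebras of dimension $n$, which describe what can be proved about binary relations with $n$ variables. They form a chain
\[\RA=\RA_4\supseteq\RA_5\supseteq\RA_6\supseteq\cdots\]
with intersection $\RRA$. The varieties $\SRa\CA_n$, obtained from $n$-dimensional cylindric algebras, form a second such chain. The first problem is to locate the level at which closure under completions is lost. Monk \cite{Monk70} proved that $\RA$ is closed under completions, and Hodkinson \cite{Hod97} that $\RRA$ is not. Hirsch and Hodkinson \cite[Chapter 17]{HH02} extended the negative result to $\RA_n$ and $\SRa\CA_n$ for $n\geq 6$, and left the case $n=5$ open. To our knowledge it has remained so. For the cylindric varieties $\SNr_n\CA_{n+k}$ with $n$ finite, Sayed Ahmed \cite{SA16} treats $k\geq 3$.

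The second problem is whether these varieties, all of which are canonical, can be defined by canonical axioms. Hodkinson and Venema \cite{HV05} showed that every first-order axiomatisation of $\RRA$ contains infinitely many non-canonical sentences. Bulian and Hodkinson \cite{BH13} did the same for the representable cylindric algebras of each finite dimension $n\geq 3$. In a related direction, the frames of these varieties do not form elementary classes \cite{HH02b,HH09}. All these proofs refute representability by a Ramsey argument in which the number of points grows with a chromatic number. They therefore do not decide the corresponding questions for a fixed $\RA_n$.

Both problems can be approached through graphs on Stone spaces, where colourings by clopen sets may behave very differently from arbitrary colourings. De Rudder and Palmigiano \cite{DRP} developed canonicity theory for \emph{slanted} operators, which send elements of an algebra to closed or open elements of its canonical extension. Their key observation is that compactness arguments survive without clopen values. In our setting, the antipodal map of a sphere defines a slanted operator for which the two kinds of colouring are as far apart as we wish, and a compactness argument replaces it with an operator of the standard kind. We take the term ``slanted'' from \cite{DRP}.

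Our main construction associates a relation-type algebra with each graph on a Stone space whose operator is standard. The algebra is representable if the graph has a loop, and otherwise it is not even in $\RA_5$. It follows that no variety between $\RRA$ and $\RA_5$ is closed under completions, is axiomatisable with finitely many non-canonical sentences, or has an elementary class of frames (Theorem \ref{thm:main}). This solves both problems for all $n\geq 5$ at once. We then obtain the cylindric counterparts with only two spare dimensions (Theorem \ref{thm:cyl}). In particular, $\RCA_\omega$ has no canonical axiomatisation.

Several ingredients come from earlier work. The link between loops and chromatic number goes back to Hughes \cite{Hug90}. The compactness scheme which turns it into a statement on axiomatisations is that of \cite{HV05}, and Kikot \cite{Kik15} showed that it applies to cyclic existential frame conditions in general. Forcing a label by means of two triangles is a device of the rainbow algebras \cite{HH02}. The new step is to recycle one of the two forcing points before the cycle is closed, while keeping the algebra representable. This is what brings the number of points down to five.

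\subsection*{Structure of the paper}
Section \ref{sec:prelim} recalls the classes of algebras involved. Section \ref{sec:slanted} introduces slanted graphs and the frames built from them. Section \ref{sec:main} proves the main theorem, and Section \ref{sec:cyl} transfers it to cylindric algebras. Section \ref{sec:concl} lists the questions that remain. The proofs of two extension lemmas are collected in Section \ref{sec:app}.

\section{Preliminaries}\label{sec:prelim}

The material of this section is standard; see \cite{HH02,HMT,Mad06}.

\subsection{Frames, canonical extensions and completions}
A \emph{frame} $\mathbb F$ is a relational structure. Its \emph{complex algebra} $\Cm\mathbb F$ is the Boolean algebra with operators (BAO) of all its subsets, the operators being the existential images under its relations. A frame with a Stone topology is \emph{descriptive} if its relations are closed and its clopen sets form a subalgebra $\Clop\mathbb F$ of $\Cm\mathbb F$. We need three facts.
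\begin{enumerate}
\item[(F1)] If $\mathbb F$ is descriptive, then $\Cm\mathbb F$ is the canonical extension of $\Clop\mathbb F$ \cite{JT51}.
\item[(F2)] The completion of an atomic relation algebra or cylindric algebra is the complex algebra of its atom structure \cite{Monk70}. If the isolated points of a descriptive frame $\mathbb F$ are dense, then $\Clop\mathbb F$ is atomic, and its atom structure is the subframe of isolated points.
\item[(F3)] An ultraproduct of complex algebras embeds into the complex algebra of the corresponding ultraproduct of frames, by \L o\'s's theorem.
\end{enumerate}
A first-order sentence is \emph{canonical} if, whenever it holds in a BAO of the given signature, it holds in the canonical extension of that BAO. For a variety $\mathcal V$, let $\Str\mathcal V$ be the class of frames $\mathbb F$ with $\Cm\mathbb F\in\mathcal V$.

\subsection{Relation algebras of dimension $n$}
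We write $+$ and $\cdot$ for join and meet, $\cp$ for composition, ${}\cv$ for converse and $1'$ for the identity. The variety $\RRA$ is generated by the algebras of all binary relations on a set.

\begin{definition}[\cite{Mad83}]\label{def:basis}
Let $n\geq4$, and let $\mathbb A$ be an atomic relation algebra. A \emph{basic matrix} is an $n\times n$ matrix $m$ of atoms such that $m_{ii}\leq 1'$, $m_{ji}=m_{ij}\cv$ and $m_{ij}\leq m_{ik}\cp m_{kj}$ for all $i,j,k<n$. A set $\mathcal B$ of basic matrices is a \emph{relational basis} if:
\begin{enumerate}
\item every atom equals $m_{01}$ for some $m\in\mathcal B$;
\item if $m\in\mathcal B$, $k\notin\{i,j\}$, and $a,b$ are atoms with $m_{ij}\leq a\cp b$, then some $m'\in\mathcal B$ agrees with $m$ outside row and column $k$, and has $m'_{ik}=a$ and $m'_{kj}=b$.
\end{enumerate}
The class $\RA_n$ consists of the algebras which embed into a complete atomic relation algebra with such a basis.
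\end{definition}

\subsection{Cylindric algebras}
The signature of dimension $\alpha$ has cylindrifications $\cyl_i$ and diagonals $\dg_{ij}$ for $i,j<\alpha$. The variety $\RCA_\alpha$ is generated by the set algebras $\mathcal P(M^\alpha)$. An algebra is in $\SNr_\alpha\CA_{\alpha+2}$ if it embeds into the algebra of those elements of some $\mathbb D\in\CA_{\alpha+2}$ which are fixed by $\cyl_\alpha$ and $\cyl_{\alpha+1}$. This class is a variety containing $\RCA_\alpha$. For $i\neq j$, put $\sbs^i_ja:=\cyl_i(\dg_{ij}\cdot a)$, and let
\begin{equation}\label{eq:terms}
a\cp b:=\cyl_2(\sbs^1_2a\cdot\sbs^0_2b),\qquad a\cv:=\sbs^2_0\sbs^0_1\sbs^1_2a,\qquad 1':=\dg_{01}.
\end{equation}
If $\mathbb D\in\CA_n$ with $4\leq n<\omega$, the elements fixed by $\cyl_2,\dots,\cyl_{n-1}$ form a relation algebra $\mathsf{Ra}\,\mathbb D$ under these operations. The class $\SRa\CA_n$ consists of the algebras which embed into such an algebra. Both $\RA_n$ and $\SRa\CA_n$ are canonical varieties, both equal $\RA$ when $n=4$, and
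\[\RRA\subseteq\SRa\CA_n\subseteq\RA_n\subseteq\RA_5\qquad(n\geq5);\]
see \cite[Chapters 12 and 13]{HH02}.

\section{Slanted graphs and their frames}\label{sec:slanted}

\subsection{Basic definitions and properties}
A \emph{graph} $\Gamma=(V,E)$ is a set with a symmetric relation. Loops are allowed and count as odd cycles. A set of vertices is \emph{independent} if it contains no edge and no loop. The \emph{chromatic number} $\chi(\Gamma)$ is the least size of a finite partition of $V$ into independent sets, or $\infty$ if there is none. For a finite partition $\Pi$ of $V$, the graph $\Gamma/\Pi$ has the cells as vertices, two cells being adjacent if some of their members are.

\begin{definition}
A \emph{slanted graph} is a graph $\Gamma=(V,E)$ in which $V$ is a Stone space and $E$ is closed. It is \emph{standard} if $\Diamond a:=E[a]$ is clopen for every clopen $a\subseteq V$. We define $\chi_c(\Gamma)$ in the same way as $\chi(\Gamma)$, but using partitions into clopen sets.
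\end{definition}

In any slanted graph, $\Diamond$ preserves finite joins and takes clopen sets to closed sets. So it is a c-slanted operation on the Boolean algebra of clopen sets, in the sense of \cite{DRP}. The next lemma needs nothing more.

\begin{lemma}\label{lem:compact}
Let $\Gamma$ be a slanted graph.
\begin{enumerate}
\item $\chi_c(\Gamma)=\infty$ if and only if $\Gamma$ has a loop.
\item Suppose that $V=2^\omega$, and let $\Gamma_k$ be the quotient of $\Gamma$ by agreement on the first $k$ digits. If a finite graph $H$ has a homomorphism to every $\Gamma_k$, then it has one to $\Gamma$.
\end{enumerate}
\end{lemma}
\begin{proof}
1. A vertex with a loop lies in no independent set. If there is no loop, then every vertex has an independent clopen neighbourhood, since $E$ is closed. Finitely many of these cover $V$.

2. The maps $H\to V$ which induce a homomorphism to $\Gamma_k$ form a nonempty closed subset of $V^H$, and these subsets decrease with $k$. Let $f$ belong to all of them. For each edge $(h,h')$ of $H$, every neighbourhood of $(f(h),f(h'))$ meets $E$. As $E$ is closed, $f$ is a homomorphism.
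\end{proof}

\begin{lemma}\label{lem:straighten}
Let $\Gamma$ be a slanted graph on $2^\omega$ in which every vertex has a neighbour. Let $\Gamma^*:=\prod_k\Gamma_k$, with coordinatewise adjacency. Then $\Gamma^*$ is standard, $\chi_c(\Gamma^*)\geq\chi_c(\Gamma)$, and every finite graph with a homomorphism to $\Gamma^*$ has one to $\Gamma$.
\end{lemma}
\begin{proof}
Adjacency in $\Gamma^*$ is closed, and $\Diamond\prod_ka_k=\prod_k\Diamond a_k$. If $a_k$ is all of $\Gamma_k$, then so is $\Diamond a_k$. Hence $\Diamond$ takes basic clopen sets to basic clopen sets, and $\Gamma^*$ is standard. The diagonal map $\Gamma\to\Gamma^*$ is a continuous homomorphism, which gives the inequality. The last claim follows from Lemma \ref{lem:compact}.2.
\end{proof}

Graphs like those in the next proposition are constructed probabilistically in \cite{HV05}. Our proof uses a form of the Borsuk graph \cite{EH67}; for products of such graphs, compare \cite{SZ10}.

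\begin{prop}\label{prop:graphs}
Let $K,m\geq1$ and $N\geq2$.
\begin{enumerate}
\item There is a standard graph $\Gamma$ with $\chi_c(\Gamma)>K$ and $\chi(\Gamma)=N$.
\item There is a finite graph with chromatic number greater than $K$ and with no odd cycle of length at most $m$.
\end{enumerate}
\end{prop}
\begin{proof}
Let $f$ be a continuous map from $2^\omega$ onto the $K$-dimensional sphere. Define a slanted graph $\Delta$ on $2^\omega$ by declaring $a,b$ adjacent if $f(a)=-f(b)$. Every vertex has a neighbour. Choosing one point from each antipodal pair shows that $\chi(\Delta)=2$. On the other hand, whenever $K+1$ closed sets cover the sphere, one of them contains an antipodal pair (the Lyusternik--Shnirelman theorem, see \cite[Theorem 2.1.1]{Mat03}). Applying this to the images of the cells of a clopen partition gives $\chi_c(\Delta)>K$.

By Lemma \ref{lem:straighten}, $\Delta^*$ is standard, satisfies $\chi_c(\Delta^*)>K$, and has no odd cycle. So $\chi(\Delta^*)\leq2$. For item 1, take the disjoint union of $\Delta^*$ and a complete graph on $N$ vertices. For item 2, note that $\chi(\Delta_k)\geq\chi_c(\Delta)$ for every $k$, and that $\Delta_{k+1}$ maps homomorphically to $\Delta_k$. By Lemma \ref{lem:compact}.2, $\Delta_k$ has no odd cycle of length at most $m$ once $k$ is large.
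\end{proof}

\begin{example}\label{ex:matching}
Let $\Gamma^-$ consist of countably many disjoint edges. Let $\Gamma^+$ be its one-point compactification, with a loop at the new point. Adjacency in $\Gamma^+$ is the graph of a continuous involution, so $\Gamma^+$ is standard. We have $\chi_c(\Gamma^+)=\infty$ and $\chi(\Gamma^-)=2$.
\end{example}

\subsection{Networks over a graph}
We use six \emph{sorts} $X,Y,C,D,U,Z$. The letters $x,y,c,d,u,z$ stand for nodes of the corresponding sorts. The letter $v$ stands for a node of sort $X$ or $Y$, and $w$ for a node of sort $C$ or $D$.

\begin{definition}\label{def:network}
A \emph{network} over a graph $\Gamma$ is a set of sorted nodes in which each unordered pair of nodes of different sorts has a label $\lambda$, chosen as follows.
\begin{center}
\begin{tabular}{ll}
pair & label\\ \hline
$\{v,w\}$, $\{v,z\}$, $\{w,u\}$ & $0$ or $1$\\
$\{x,y\}$, $\{y,u\}$ & $0$\\
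$\{c,d\}$ & $0$, $1$ or $2$\\
$\{x,u\}$ & a subset of $\{C,D\}$\\
$\{w,z\}$ & a vertex of $\Gamma$, or a proper subset of $\{X,Y\}$\\
$\{u,z\}$ & a vertex of $\Gamma$, or $*$
\end{tabular}
\end{center}
Vertices are kept distinct from all other labels. For a pair in the first row, $a\sim b$ means that $\lambda(a,b)=1$. The following rules must hold.
\begin{enumerate}
\item[(N1)] If $v\sim w$ and $v\sim z$, then $\lambda(w,z)$ is a vertex or contains the sort of $v$.
\item[(N2)] If $x\sim w$ and $w\sim u$, then $\lambda(x,u)$ contains the sort of $w$.
\item[(N3)] If $c\sim u$ and $d\sim u$, then $\lambda(c,d)\geq1$.
\item[(N4)] If $\lambda(x,u)=\{C,D\}$ and $x\sim z$, then $\lambda(u,z)$ is a vertex.
\item[(N5)] If $\lambda(c,d)=2$ and $\lambda(c,z),\lambda(d,z)$ are vertices, then they are adjacent.
\item[(N6)] If $w\sim u$ and $\lambda(w,z),\lambda(u,z)$ are vertices, then they are equal.
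\end{enumerate}
A network is \emph{safe} if it also satisfies the following rule on four nodes.
\begin{enumerate}
\item[(S)] If $x\sim c$, $x\sim d$, $x\sim z$, $\lambda(c,d)\geq1$, and $\lambda(c,z),\lambda(d,z)$ are vertices, then these vertices are equal.
\end{enumerate}
\end{definition}

The rules are designed for the following situation. Two nodes $x,y$ force the labels $\lambda(c,z)$ and $\lambda(d,z)$ to be vertices, and (N5) makes them adjacent. Then $y$ is discarded in favour of a node $u$, and (N2), (N4) and (N6) make the same two vertices equal. At no stage are more than five nodes present.

\begin{definition}
The \emph{type} $\tp(a,b)$ of two nodes of a network records their sorts, whether $a=b$, and their label if they have one. The frame $S(\Gamma)$ consists of all such types. Its identity elements are the types $\tp(a,a)$, and the converse of $\tp(a,b)$ is $\tp(b,a)$. Its \emph{consistent triples} are the triples
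\[(\tp(a,a'),\ \tp(a',a''),\ \tp(a,a'')),\]
where $a,a',a''$ are nodes of some network, not necessarily distinct. In $\Cm S(\Gamma)$, the set $p\cp p'$ consists of the third entries of the consistent triples whose first entry is in $p$ and whose second entry is in $p'$.
\end{definition}

The set $S(\Gamma)$ is the disjoint union of a finite set and six copies of $V$. If $\Gamma$ is slanted, we give it the sum topology.

\begin{lemma}\label{lem:shapes}
\begin{enumerate}
\item Let $q:\Gamma\to\Gamma/\Pi$ be a quotient map. Applying $q$ to the vertex labels turns networks over $\Gamma$ into networks over $\Gamma/\Pi$. Every network over $\Gamma/\Pi$ with at most three nodes arises in this way.
\item If $\Gamma$ is standard, then $S(\Gamma)$ is descriptive.
\item The construction $S$ commutes with ultraproducts.
\end{enumerate}
\end{lemma}
\begin{proof}
The \emph{shape} of a network is obtained by replacing each vertex label with a blank. There are finitely many shapes with at most three nodes. Each has at most two blanks, since a blank sits on a pair with exactly one node of sort $Z$. Rules (N1)--(N4) depend only on the shape, and at most one instance of (N5) or (N6) applies to three nodes. So the admissible ways of filling the blanks form one of the sets $V^m$ (with $m\leq2$), the diagonal of $V^2$, or $E$.

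The map $q$ preserves equality and adjacency, and sends each of these sets onto its counterpart over $\Gamma/\Pi$. This gives item 1. Item 3 holds because the description of $S(\Gamma)$ just given is first-order and independent of $\Gamma$.

For item 2, the set of consistent triples is a finite union of these compact spaces. On each of them, each of the three entries is either constant or a coordinate projection. Hence the set is closed. The projections take clopen sets to clopen sets: in the case of $E$, the set $E\cap(a\times b)$ projects onto $a\cap\Diamond b$. So compositions of clopen sets are clopen. Converse and identity are immediate.
\end{proof}

\section{Varieties between $\RRA$ and $\RA_5$}\label{sec:main}

We begin with the main theorem. Its proof rests on Propositions \ref{prop:obstruction} and \ref{prop:filtration}, which occupy the rest of the section.

\begin{theorem}\label{thm:main}
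Let $\mathcal V$ be a variety with $\RRA\subseteq\mathcal V\subseteq\RA_5$.
\begin{enumerate}
\item $\mathcal V$ is not closed under completions. In fact, some atomic algebra in $\RRA$ has its completion outside $\RA_5$.
\item Every first-order axiomatisation of $\mathcal V$ contains infinitely many non-canonical sentences.
\item $\Str\mathcal V$ is not closed under ultraproducts, and hence is not elementary.
\end{enumerate}
\end{theorem}
\begin{proof}
Proposition \ref{prop:obstruction} provides quasi-equations $\Phi_N$, valid in $\RA_5$, such that $\Phi_N$ fails in $\Cm S(\Gamma)$ whenever $\chi(\Gamma)\leq N$. Proposition \ref{prop:filtration} provides a number $K(\varepsilon)$ for each equation $\varepsilon$ valid in $\RRA$. The equation holds in $\Cm S(\Gamma)$ if $\chi(\Gamma)>K(\varepsilon)$, and it holds in $\Clop S(\Gamma)$ if $\Gamma$ is standard and $\chi_c(\Gamma)>K(\varepsilon)$.

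1. Take the graphs of Example \ref{ex:matching}. Since $\chi_c(\Gamma^+)=\infty$, the algebra $\Clop S(\Gamma^+)$ is in $\RRA$. The isolated points of $S(\Gamma^+)$ are dense and form the frame $S(\Gamma^-)$. By (F2), the completion is $\Cm S(\Gamma^-)$, in which $\Phi_2$ fails.

2. Suppose that $\Sigma_0\cup\Sigma$ axiomatises $\mathcal V$, where $\Sigma_0$ is finite and every member of $\Sigma$ is canonical. By first-order compactness, $\Sigma_0$ follows from a finite set $\Theta_0$ of equations valid in $\mathcal V$, and so in $\RRA$. Choose $N\geq2$ greater than $K(\varepsilon)$ for all $\varepsilon\in\Theta_0$. As $\Phi_N$ holds in $\mathcal V$, it follows from $\Sigma_0\cup\Sigma_1$ for some finite $\Sigma_1\subseteq\Sigma$. In turn, $\Sigma_1$ follows from a finite set $\Theta_1$ of equations valid in $\RRA$.

By Proposition \ref{prop:graphs}.1, there is a standard graph $\Gamma$ with $\chi(\Gamma)=N$ and with $\chi_c(\Gamma)>K(\varepsilon)$ for all $\varepsilon\in\Theta_1$. We obtain the following implications:
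\[
\begin{array}{ccccc}
\Clop S(\Gamma)\models\Theta_1&&&&\Cm S(\Gamma)\models\Theta_0\\
\Downarrow&&&&\Downarrow\\
\Clop S(\Gamma)\models\Sigma_1&\Rightarrow&\Cm S(\Gamma)\models\Sigma_1&&\Cm S(\Gamma)\models\Sigma_0.
\end{array}
\]
The two statements in the top row hold by the choice of $\Gamma$. The horizontal implication uses the canonicity of $\Sigma_1$, Lemma \ref{lem:shapes}.2 and (F1). Hence $\Phi_N$ holds in $\Cm S(\Gamma)$, which contradicts $\chi(\Gamma)=N$.

3. For each $m\geq1$, let $\Gamma^{(m)}$ be the disjoint union, over all $K$, of the finite graphs given by Proposition \ref{prop:graphs}.2. Then $\chi(\Gamma^{(m)})=\infty$, so $S(\Gamma^{(m)})\in\Str\mathcal V$. A nonprincipal ultraproduct $\Gamma$ of these graphs has no odd cycle, so $\chi(\Gamma)\leq2$ and $S(\Gamma)\notin\Str\mathcal V$. By Lemma \ref{lem:shapes}.3, $S(\Gamma)$ is an ultraproduct of the frames $S(\Gamma^{(m)})$.
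\end{proof}

\begin{cor}
For finite $n\geq4$, each of $\RA_n$ and $\SRa\CA_n$ is closed under completions if and only if $n=4$. For $n\geq5$, neither is axiomatisable by inductive inequalities, analytic or not, together with finitely many arbitrary axioms.
\end{cor}
\begin{proof}
The case $n=4$ is Monk's theorem \cite{Monk70}. The rest follows from Theorem \ref{thm:main}, since inductive inequalities are canonical \cite{CP19}.
\end{proof}

\subsection{The five-point obstruction}
Let $\Phi_N$ be the quasi-equation with conclusion $e=0$ and the following premises. Here $W$ ranges over $\{C,D\}$, the indices $j,l$ range over $\{1,\dots,N\}$, and $e$ and all the indexed letters are variables.
\begin{enumerate}
\item[(P1)] $e\leq(x_C\cv\cp x_D)\cdot(y_C\cv\cp y_D)\cdot(u_C\cp u_D\cv)$;
\item[(P2)] $x_C\cp y_C\cv\leq x_Z\cp y_Z\cv$;
\item[(P3)] $(x_W\cv\cp x_Z)\cdot(y_W\cv\cp y_Z)\leq\sum_jg^W_j$;
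\item[(P4)] $\big((x_C\cp u_C)\cdot(x_D\cp u_D)\big)\cv\cp x_Z\leq\sum_jg^U_j$;
\item[(P5)] $(e\cp g^D_j)\cdot g^C_j=0$;
\item[(P6)] $(u_W\cp g^U_l)\cdot g^W_j=0$ whenever $l\neq j$.
\end{enumerate}

\begin{prop}\label{prop:obstruction}
The quasi-equation $\Phi_N$ holds in $\RA_5$. It fails in $\Cm S(\Gamma)$ if $\chi(\Gamma)\leq N$, and in $\Clop S(\Gamma)$ if $\Gamma$ is standard and $\chi_c(\Gamma)\leq N$.
\end{prop}
\begin{proof}
For the first claim, it suffices to consider a complete atomic relation algebra with a five-dimensional relational basis. Composition is completely additive, so Definition \ref{def:basis}.2 also applies to arbitrary elements $a,b$, with the conclusion $m'_{ik}\leq a$ and $m'_{kj}\leq b$. Suppose that the premises hold and $e\neq0$. Take a matrix $m$ in the basis with $m_{01}\leq e$. We modify it four times, keeping the name $m$.

By (P1), we can modify $m$ at index $2$ and then at index $3$, so that
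\[m_{20}\leq x_C,\quad m_{21}\leq x_D,\quad m_{30}\leq y_C,\quad m_{31}\leq y_D.\]
Then $m_{23}\leq x_C\cp y_C\cv$. By (P2), we can modify $m$ at index $4$ so that $m_{24}\leq x_Z$ and $m_{34}\leq y_Z$. The entries are atoms, so (P3) gives $j,j'$ with $m_{04}\leq g^C_j$ and $m_{14}\leq g^D_{j'}$.

Now use (P1) to modify $m$ at index $3$ again, so that $m_{03}\leq u_C$ and $m_{13}\leq u_D$. The entries with indices in $\{0,1,2,4\}$ are unchanged. Hence $m_{23}\leq(x_C\cp u_C)\cdot(x_D\cp u_D)$, and (P4) gives $m_{34}\leq g^U_l$ for some $l$. Thus $m_{04}\leq u_C\cp g^U_l$ and $m_{14}\leq u_D\cp g^U_l$, so $j=l=j'$ by (P6). Finally, $m_{04}\leq m_{01}\cp m_{14}\leq e\cp g^D_j$, which contradicts (P5).

For the other claims, let $V$ be the disjoint union of independent sets $V_1,\dots,V_N$. Interpret $e$ as the singleton of the type $\tp(c,d)$ with label $2$. Interpret $x_W,y_W,x_Z,y_Z,u_W$ as the singletons of the types $\tp(x,w)$, $\tp(y,w)$, $\tp(x,z)$, $\tp(y,z)$, $\tp(w,u)$ with label $1$, where $w$ has sort $W$. For each of the sorts $C,D,U$, let the corresponding $g_j$ be the set of types from that sort to $Z$ whose label is in $V_j$. All these sets are clopen if the $V_j$ are.

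No rule concerns the sorts $\{X,C,D\}$ or $\{Y,C,D\}$, and the label $2$ satisfies (N3). So (P1) holds. There is only one type from $X$ to $Y$, and no rule concerns $\{X,Y,Z\}$, so (P2) holds. Premise (P3) follows from (N1), since no proper subset of $\{X,Y\}$ contains both sorts. Premise (P4) follows from (N2) and (N4), premise (P5) from (N5), and premise (P6) from (N6). But $e\neq0$.
\end{proof}

\subsection{Representations from loops}
The following lemma is proved in Section \ref{sec:app}.

\begin{lemma}[Extension of networks]\label{lem:ext}
Let $\Gamma$ have a loop. Let $\mathcal N$ be a safe network over $\Gamma$, let $F\subseteq\mathcal N$ have at most two nodes, and let $\nu\notin\mathcal N$. If a network on $F\cup\{\nu\}$ agrees with $\mathcal N$ on $F$, then some safe network on $\mathcal N\cup\{\nu\}$ extends both.
\end{lemma}

\begin{lemma}\label{lem:rep}
If $\Gamma$ has a loop, then $\Cm S(\Gamma)\in\RRA$.
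\end{lemma}
\begin{proof}
Unions of chains of safe networks are safe. By iterating Lemma \ref{lem:ext}, we obtain a safe network $M$ in which every one-node extension of a subnetwork with at most two nodes is realised. In particular, every type occurs in $M$. So
\[h(p):=\{(a,b)\in M^2\mid\tp(a,b)\in p\}\]
defines a Boolean embedding, and $h$ preserves converse and identity. We have $h(p)\cp h(p')\subseteq h(p\cp p')$ because $M$ is a network. Conversely, suppose that $\tp(a,b)\in p\cp p'$, and take a witnessing triple of nodes. Its middle node either coincides with an end node, or gives a one-node extension of $\{a,b\}$. In both cases it is realised in $M$.
\end{proof}

\begin{prop}\label{prop:filtration}
Let $\varepsilon$ be an equation valid in $\RRA$ with $r$ subterms, and put $K(\varepsilon):=2^{6r}$. Then $\varepsilon$ holds in $\Cm S(\Gamma)$ if $\chi(\Gamma)>K(\varepsilon)$. It holds in $\Clop S(\Gamma)$ if $\Gamma$ is standard and $\chi_c(\Gamma)>K(\varepsilon)$.
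\end{prop}
\begin{proof}
Fix an assignment in the algebra concerned, and write $\val\tau$ for the value of a subterm $\tau$. Each $\val\tau$ has six traces on the copies of $V$ in $S(\Gamma)$. All these traces together generate a partition $\Pi$ of $V$ with at most $K(\varepsilon)$ cells, which are clopen in the second case. Some cell is not independent, so $\Gamma/\Pi$ has a loop. By Lemma \ref{lem:rep}, $\varepsilon$ holds in $\Cm S(\Gamma/\Pi)$.

Let $q:S(\Gamma)\to S(\Gamma/\Pi)$ be the induced surjection. Each $\val\tau$ is a union of fibres of $q$. On unions of fibres, taking images under $q$ is injective and preserves the Boolean operations, converse and identity. By Lemma \ref{lem:shapes}.1, we also have $q[p\cp p']=q[p]\cp q[p']$ for any unions of fibres $p,p'$. By induction, $q[\val\tau]$ is the value of $\tau$ under the image assignment. So the two sides of $\varepsilon$ have the same image, and are therefore equal.
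\end{proof}

Combining the two propositions with Lemma \ref{lem:compact}.1 gives the criterion announced in the introduction.

\begin{cor}
For every standard graph $\Gamma$,
\[\Clop S(\Gamma)\in\RRA\iff\Clop S(\Gamma)\in\RA_5\iff\Gamma\text{ has a loop}.\]
\end{cor}

\section{Transfer to cylindric algebras}\label{sec:cyl}

To pass to a finite dimension $n\geq3$, we let the labels of a network depend on $n-3$ parameters. Any $n-1$ nodes then carry at most one label, just as two nodes did before. A different passage from relation algebras to cylindric algebras is given in \cite{Hod12}.

\begin{definition}
A \emph{configuration} over $\Gamma$ consists of \emph{main} nodes, each of one of the six sorts, and \emph{parameters}, regarded as nodes of a seventh sort. For every set $Q$ of $n-3$ parameters, it specifies a network $\lambda_Q$ on the main nodes. It is \emph{safe} if all the $\lambda_Q$ are safe.

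If $s$ is a tuple of nodes, $\tp(s)$ is the isomorphism type of $s$ in the configuration induced on its range. The frame $T_n(\Gamma)$ consists of the types of $n$-tuples. The \emph{$i$-face} of $\tp(s)$ is the type of the restriction of $s$ to $n\setminus\{i\}$. In $\Cm T_n(\Gamma)$, the set $\cyl_ip$ consists of the types having the same $i$-face as some member of $p$, and $\dg_{ij}:=\{\tp(s)\mid s(i)=s(j)\}$.
\end{definition}

A \emph{lift} of a configuration over $\Gamma/\Pi$ is a configuration over $\Gamma$, on the same sorted nodes, which is sent to it by the quotient map $q$. We write $s[i\mapsto a]$ for the tuple $s$ with its $i$th entry replaced by $a$.

\begin{lemma}\label{lem:cshapes}
\begin{enumerate}
\item A configuration with fewer than $n$ nodes carries at most one label. If it carries one, it consists of exactly $n-3$ parameters and two main nodes.
\item Every configuration over $\Gamma/\Pi$ with at most $n$ nodes is safe and has a lift.
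\item If $\Gamma$ is standard, then $T_n(\Gamma)$ is descriptive, and the set of $i$-faces of the members of a clopen set is clopen.
\item The isolated points of $T_n(\Gamma^+)$ are dense and form $T_n(\Gamma^-)$.
\item The construction $T_n$ commutes with ultraproducts.
\end{enumerate}
\end{lemma}
\begin{proof}
A label needs $n-3$ parameters and two main nodes, which gives item 1. Consider a configuration with $n$ nodes and at least one label. Either it has three main nodes and a single network, or it has two main nodes and labels on which the rules impose nothing. So, as in Lemma \ref{lem:shapes}, there are finitely many shapes, and the fillings of each form a power of $V$, the diagonal of $V^2$, or $E$. Items 2 and 5 follow.

Topologise $T_n(\Gamma)$ as the sum of these spaces. By item 1, the $i$-faces form the sum of a finite set and finitely many copies of $V$. On each summand of $T_n(\Gamma)$, the map taking a type to its $i$-face is constant or a coordinate projection. So it is continuous and takes clopen sets to clopen sets. This gives item 3. Item 4 holds for each summand separately.
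\end{proof}

Let $\Psi_N$ be obtained from $\Phi_N$ by reading $\cp$ and ${}\cv$ as in \eqref{eq:terms}, and adding the premise $\cyl_2p=p$ for every variable $p$. Only the indices $0,1,2$ occur in $\Psi_N$.

\begin{prop}\label{prop:cobstruction}
For every ordinal $\alpha\geq3$, the quasi-equation $\Psi_N$ holds in $\SNr_\alpha\CA_{\alpha+2}$. It fails in $\Cm T_n(\Gamma)$ whenever $\chi(\Gamma)\leq N$.
\end{prop}
\begin{proof}
Let $\mathbb D\in\CA_{\alpha+2}$. Its reduct $\mathbb D'$ to the indices $0,1,2,\alpha,\alpha+1$ is, after renaming, in $\CA_5$. The elements fixed by $\cyl_2,\cyl_\alpha,\cyl_{\alpha+1}$ form $\mathsf{Ra}\,\mathbb D'\in\RA_5$, where $\Phi_N$ holds. This proves the first claim.

For $p\subseteq S(\Gamma)$, let $\widehat p$ be the set of types $\tp(s)$ with the following properties: $s(3),\dots,s(n-1)$ are distinct parameters, forming a set $Q$; the nodes $s(0),s(1)$ are main; and the type of $(s(0),s(1))$ in $\lambda_Q$ belongs to $p$. The map $p\mapsto\widehat p$ is injective, preserves $0,+,\cdot$, and satisfies $\cyl_2\widehat p=\widehat p$. In $\Cm T_n(\Gamma)$, we have $\tp(s)\in\sbs^i_ja$ if and only if $\tp(s[i\mapsto s(j)])\in a$. Hence the map preserves converse. It also preserves composition, because the networks on at most three nodes are exactly those which occur in configurations consisting of $Q$ and at most three main nodes. So it sends the counterexample of Proposition \ref{prop:obstruction} to a counterexample to $\Psi_N$.
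\end{proof}

The next lemma is also proved in Section \ref{sec:app}. Its freely chosen lifts play the role of the splitting of atoms in \cite{And97}.

\begin{lemma}\label{lem:cext}
Suppose that $\Gamma/\Pi$ has a loop. Then there are a configuration $M$ over $\Gamma/\Pi$ and, for each $G\subseteq M$ with $|G|\leq n$, a lift $G^\uparrow$ of the configuration induced on $G$, with the following property.

Let $F\subseteq M$ with $|F|<n$, and let $\mathcal C$ be a configuration over $\Gamma$ on $F\cup\{\nu\}$, where $\nu\notin F$, whose image under $q$ agrees with $M$ on $F$. Then there is $a\in M\setminus F$ such that $(F\cup\{a\})^\uparrow$ is $\mathcal C$ with $\nu$ renamed to $a$.
\end{lemma}

In all the algebras under consideration, an equation is equivalent to one of the form $\cyl_0\tau=0$, where $\tau$ is the symmetric difference of its two sides. For an equation $\varepsilon$ in this form, let $r$ be the number of its subterms and $J$ the set of indices occurring in it. Put $K(\varepsilon):=2^{r\cdot7^{|J|}}$. This number does not depend on the dimension.

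\begin{prop}\label{prop:cfiltration}
Let $\varepsilon$ be valid in $\RCA_n$. Then $\varepsilon$ holds in $\Cm T_n(\Gamma)$ if $\chi(\Gamma)>K(\varepsilon)$. It holds in $\Clop T_n(\Gamma)$ if $\Gamma$ is standard and $\chi_c(\Gamma)>K(\varepsilon)$.
\end{prop}
\begin{proof}
Suppose that $t_0\in\val{\cyl_0\tau}$ under some assignment in the algebra concerned. Call a tuple, a type, or an $i$-face with $i\in J$ \emph{relevant} if it has the same sort as $t_0$ at every coordinate outside $J$. By Lemma \ref{lem:cshapes}.1, a relevant $i$-face which carries a vertex is determined by that vertex and by its sorts on $J\setminus\{i\}$. So these faces form at most $7^{|J|}$ copies of $V$.

For each subterm $\cyl_i\sigma$, take the traces on these copies of the set of $i$-faces of members of $\val\sigma$. All these traces generate a partition $\Pi$ of $V$ with at most $K(\varepsilon)$ cells, which are clopen in the second case. So $\Gamma/\Pi$ has a loop. The choice of $\Pi$ also ensures the following.
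\begin{enumerate}
\item[($\dagger$)] If $\cyl_i\sigma$ is a subterm, and the $i$-faces of two relevant types have the same image under $q$, then both types or neither belong to $\val{\cyl_i\sigma}$.
\end{enumerate}

Take $M$ from Lemma \ref{lem:cext}. For $s\in M^n$ with range $G$, let $\theta(s)\in T_n(\Gamma)$ be the type of $s$ in $G^\uparrow$. The image of $\theta(s)$ under $q$ is the type of $s$ in $M$. In the set algebra $\mathcal P(M^n)$, assign $\theta^{-1}\val p$ to each variable $p$. We claim that a relevant $s$ belongs to the value of a subterm $\sigma$ if and only if $\theta(s)\in\val\sigma$.

We argue by induction. Variables, diagonals and Boolean operations are immediate. Consider a subterm $\cyl_i\sigma$, and note that changing the $i$th entry of a tuple preserves relevance. If $\theta(s[i\mapsto a])\in\val\sigma$ for some $a$, then $\theta(s)\in\val{\cyl_i\sigma}$ by ($\dagger$).

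Conversely, suppose that $\theta(s)\in\val{\cyl_i\sigma}$. Let $F:=\{s(j)\mid j\neq i\}$, and let $s_1:=s[i\mapsto s(j)]$ for some $j\neq i$. Then $s_1$ has range $F$, and $\theta(s_1)\in\val{\cyl_i\sigma}$ by ($\dagger$). So some $t\in\val\sigma$ has the same $i$-face as $\theta(s_1)$. If $t\in\dg_{il}$ for some $l\neq i$, then $t=\theta(s[i\mapsto s(l)])$. Otherwise $t$ is the type of $s[i\mapsto\nu]$ in a configuration on $F\cup\{\nu\}$ which extends $F^\uparrow$. Lemma \ref{lem:cext} then gives $a$ with $t=\theta(s[i\mapsto a])$. The claim follows.

Applying Lemma \ref{lem:cext} one node at a time, we find $s\in M^n$ whose type is the image of $t_0$ under $q$. By ($\dagger$), $\theta(s)\in\val{\cyl_0\tau}$. By the claim, $\varepsilon$ fails in $\mathcal P(M^n)$, a contradiction.
\end{proof}

For infinite dimensions we combine finite-dimensional algebras by an ultraproduct, a method which goes back to Monk \cite{Monk69}.

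\begin{theorem}\label{thm:cyl}
Let $\alpha\geq3$ be an ordinal, and let $\mathcal V$ be a variety with $\RCA_\alpha\subseteq\mathcal V\subseteq\SNr_\alpha\CA_{\alpha+2}$.
\begin{enumerate}
\item $\mathcal V$ is not closed under completions.
\item Every first-order axiomatisation of $\mathcal V$ contains infinitely many non-canonical sentences.
\item If $\alpha$ is finite, then $\Str\mathcal V$ is not elementary.
\end{enumerate}
\end{theorem}
\begin{proof}
For finite $\alpha$, repeat the proof of Theorem \ref{thm:main} with $T_\alpha$ and $\Psi_N$ in place of $S$ and $\Phi_N$. The facts needed are Lemma \ref{lem:cshapes} and Propositions \ref{prop:cobstruction} and \ref{prop:cfiltration}.

Let $\alpha$ be infinite. For finite $I$ with $\{0,1,2\}\subseteq I\subseteq\alpha$, let $T_I(\Gamma)$ be $T_{|I|}(\Gamma)$ with its coordinates indexed by $I$ in increasing order. Regard it as a frame for the signature of dimension $\alpha$: for $i\notin I$, let $\cyl_i$ be the identity, and let all diagonals involving $i$ be $1$. This preserves descriptiveness. For nonempty $M$, the algebra $\mathcal P(M^I)$ embeds into the $I$-reduct of $\mathcal P(M^\alpha)$. Hence Proposition \ref{prop:cfiltration} applies to $T_I(\Gamma)$ and any equation of $\RCA_\alpha$ whose indices lie in $I$.

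1. Take an ultrafilter on the collection of these sets $I$ which contains $\{I\mid i\in I\}$ for each $i<\alpha$. Let $\mathbb A$ be the ultraproduct of the algebras $\Clop T_I(\Gamma^+)$. Each equation of $\RCA_\alpha$ holds in almost all factors, so $\mathbb A\in\RCA_\alpha$. By \L o\'s's theorem, $\mathbb A$ is atomic, and its atom structure is the ultraproduct of the frames $T_I(\Gamma^-)$. By (F2) and (F3), the completion of $\mathbb A$ contains the ultraproduct of the algebras $\Cm T_I(\Gamma^-)$. The quasi-equation $\Psi_2$ fails in each of these algebras, and hence in the completion.

2. Choose $\Theta_0$, $N$, $\Sigma_1$, $\Theta_1$ and $\Gamma$ as in the proof of Theorem \ref{thm:main}.2, with $\Psi_N$ in place of $\Phi_N$. This is possible because $K(\varepsilon)$ does not depend on the dimension. Then choose $I$ containing all indices which occur in $\Theta_0\cup\Theta_1$. The same implications, with $T_I(\Gamma)$ in place of $S(\Gamma)$, show that $\Psi_N$ holds in $\Cm T_I(\Gamma)$. This contradicts Proposition \ref{prop:cobstruction}.
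\end{proof}

\section{Conclusions}\label{sec:concl}

We have shown that closure under completions, canonical axiomatisability and elementarity of the class of frames are all lost at the first step from $\RA$ towards $\RRA$, and that none of them is recovered later. The cause is the same in each case: five points are enough to express that a graph has a loop.

\subsection*{One spare dimension}
For relation algebras the bound is optimal, since $\RA_4=\RA$. For cylindric algebras our obstruction uses two spare dimensions, and we have no result on $\SNr_\alpha\CA_{\alpha+1}$.

\subsection*{Frames in infinite dimensions}
Theorem \ref{thm:cyl}.3 is restricted to finite $\alpha$. The ultraproducts used for infinite $\alpha$ do not supply frames whose full complex algebras are known to be representable, so the elementarity of $\Str\RCA_\omega$ is not decided here.

\section{Appendix}\label{sec:app}

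\subsection{Proof of Lemma \ref{lem:ext}}
Let $\rho$ be a vertex with a loop. The labels between $\nu$ and $F$ are \emph{prescribed}. Give the label $0$ to every other pair at $\nu$ which belongs to one of the first two rows of Definition \ref{def:network}. Thus
\[\nu\sim a\quad\text{implies}\quad a\in F.\]
We define the remaining labels according to the sort of $\nu$. Only instances of the rules which involve $\nu$ need checking. An instance of (N1)--(N6) whose other two nodes are both in $F$ holds by hypothesis; we call it \emph{given}.

\medskip\noindent\emph{Case $\nu=y$.} No labels remain. Only (N1) involves $y$, and its premises make the instance given.

\medskip\noindent\emph{Case $\nu=x$.} For $u\notin F$, let $\lambda(x,u)$ be the set of sorts of the nodes $w$ with $x\sim w$ and $w\sim u$.

The premises of (N1) make the instance given. In (N2) we have $w\in F$, so the instance is given or holds by definition. In (N4) we have $z\in F$, so $x\sim w$ for at most one $w$. Then $\lambda(x,u)=\{C,D\}$ implies $u\in F$, and the instance is given. The premises of (S) would put three nodes in $F$.

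\medskip\noindent\emph{Case $\nu=c$} (the case $\nu=d$ is symmetric). For $d\notin F$, let $\lambda(c,d)$ be $1$ if $F$ contains a node of sort $U$, and $0$ otherwise. For $z\notin F$, let $R$ be the set of sorts of the nodes $v$ with $v\sim c$ and $v\sim z$. Let $\lambda(c,z)$ be $\rho$ if $R=\{X,Y\}$, and $R$ otherwise. Note that a label at $c$ which is not prescribed can be a vertex only if $F$ consists of a node of sort $X$ and a node of sort $Y$.

In (N1) we have $v\in F$, and in (N3) we have $u\in F$. So these instances are given or hold by definition. The premises of (N2) make the instance given. In (N5) we have $d\in F$, and in (N6) we have $u\in F$. In both cases the vertex $\lambda(c,z)$ must then be prescribed, so the instance is given.

The premises of (S) require three nodes in $F$: one of sort $X$, because $x\sim c$; one of sort $D$ or $U$, because $\lambda(c,d)\geq1$; and one of sort $Z$ or $Y$, because $\lambda(c,z)$ is a vertex. This is impossible.

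\medskip\noindent\emph{Case $\nu=u$.} For $x\notin F$, let $\lambda(x,u)$ be the set of sorts of the nodes $w$ with $x\sim w$ and $w\sim u$. Let $z\notin F$. If there is no $x$ with $\lambda(x,u)=\{C,D\}$ and $x\sim z$, put $\lambda(u,z):=*$.

Suppose that there is such an $x$. We claim that at most one vertex occurs among the labels $\lambda(w,z)$ with $w\sim u$. This is clear unless there are two such nodes $w$, in which case they make up $F$. Then $x\notin F$, so $\lambda(x,u)=\{C,D\}$ implies that $F=\{c,d\}$, with $x\sim c$ and $x\sim d$. Rule (N3) on $F\cup\{u\}$ gives $\lambda(c,d)\geq1$, and the claim follows from (S) in $\mathcal N$. Let $\lambda(u,z)$ be this vertex if there is one, and $\rho$ otherwise.

In (N2) and (N6) we have $w\in F$, so these instances are given or hold by definition. The premises of (N3) make the instance given. Rule (N4) holds by definition if $z\notin F$. If $z\in F$, then $w\sim u$ for at most one $w$, so $\lambda(x,u)=\{C,D\}$ implies $x\in F$, and the instance is given. Rule (S) does not involve $u$.

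\medskip\noindent\emph{Case $\nu=z$.} If exactly one prescribed label is a vertex, call it $g$; otherwise put $g:=\rho$. For $w\notin F$, let $R$ be the set of sorts of the nodes $v$ with $v\sim w$ and $v\sim z$. Let $\lambda(w,z)$ be $g$ if $R=\{X,Y\}$, and $R$ otherwise. For $u\notin F$, let $\lambda(u,z)$ be $g$ if some $x\sim z$ has $\lambda(x,u)=\{C,D\}$, and $*$ otherwise.

In (N1) we have $v\in F$, and in (N4) we have $x\in F$. So these instances are given or hold by definition.

Suppose that $F$ has no node of sort $X$ or $Y$. Then only prescribed labels at $z$ are vertices. So the instances of (N5) and (N6) with true premises are given, and the premise $x\sim z$ of (S) fails.

Suppose that $F$ has such a node. Then at most one prescribed label is a vertex, so every vertex label at $z$ equals $g$. This gives (N6) and (S). In (N5), one of the two vertices $\lambda(c,z),\lambda(d,z)$ is not prescribed. Hence $F$ consists of a node of sort $X$ and a node of sort $Y$. Then $g=\rho$, which is adjacent to itself. \qed

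\subsection{Proof of Lemma \ref{lem:cext}}
We build $M$ as the union of a chain of safe configurations with chosen lifts, starting from the empty one. It suffices to show how one requirement $(F,\mathcal C)$ is met by adding a new node $\nu$ to a safe configuration $\mathcal N$. Indeed, all requirements over a given stage can then be met in turn, taking unions at limits, and repeating this $\omega$ times yields $M$.

Suppose that $\nu$ is a main node. For each set $Q$ of $n-3$ parameters of $\mathcal N$, we extend $\lambda_Q$ by Lemma \ref{lem:ext}. If $Q\subseteq F$, then $F$ has at most two main nodes, and we prescribe their labels with $\nu$ according to the image of $\mathcal C$ under $q$. If $Q\not\subseteq F$, we prescribe nothing.

Suppose that $\nu$ is a parameter. For each set $Q$ of $n-3$ parameters containing $\nu$, we need a safe network on all the main nodes. If $Q\subseteq F\cup\{\nu\}$, then $F$ has at most three main nodes. We start from the network which the image of $\mathcal C$ specifies on them, and which is safe. Otherwise we start from the empty network. In both cases we add the remaining main nodes one at a time by Lemma \ref{lem:ext}, taking unions at limits.

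Finally, put $(F\cup\{\nu\})^\uparrow:=\mathcal C$. For every other set of at most $n$ nodes containing $\nu$, choose any lift, using Lemma \ref{lem:cshapes}.2. \qed

\end{document}
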